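\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\title[Galois obstruction and point-pushing]
{The first Galois obstruction via point-pushing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Ker}{\mathop{\mathrm{Ker}}\nolimits}
\newcommand{\Hom}{\mathop{\mathrm{Hom}}\nolimits}
\newcommand{\ad}{\mathop{\mathrm{ad}}\nolimits}
\newcommand{\av}{\mathop{\mathrm{av}}\nolimits}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\begin{abstract}
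Morita, Sakasai and Suzuki found an explicit formula for the first Galois obstruction
in the Johnson cokernel, valid in every genus $g\ge 2$.
Their proof rests on computer calculations in degree $7$.
We give a short proof which can be checked by hand.
It tests one derivation, supported on a subsurface of genus $h$, against point-pushing,
and evaluates the resulting polynomial identity at $h=-1$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper, $\Sigma_{g,1}$ is a compact oriented surface of genus $g\ge 2$
bounded by one circle, and $\mathcal{M}_{g,1}$ is its mapping class group.
Put $H=H_1(\Sigma_{g,1};\Q)$ and $\Sp=\Sp(H)$, and write $x\cdot y$ for the intersection form.
In the free Lie algebra $\cL=\bigoplus_k\cL(k)$ on $H$ we have the element
\[\omega=[x_1,y_1]+\cdots+[x_g,y_g],\]
where $x_1,y_1,\ldots,x_g,y_g$ is a symplectic basis.
The derivations of $\cL$ of positive degree which kill $\omega$ form a graded Lie algebra
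$\fh=\fh_{g,1}$, and $\fh(k)$ is a submodule of $H^{\otimes(k+2)}$.
The Johnson homomorphisms \cite{j,morita93} embed the rational graded Lie algebra of the
Johnson filtration of $\mathcal{M}_{g,1}$ into $\fh$.
We denote the image by $\fm$ and call $\fh/\fm$ the {\it Johnson cokernel}.

A large part of this cokernel is detected by the trace maps $ES_k$ of Enomoto and Satoh \cite{es},
which contract the first two tensor factors and take values in cyclic words of length $k$.
Further obstructions, indexed by graphs with two or more loops, were studied by
Conant \cite{conant}, Kuno-Sato \cite{ks} and Naef-Willwacher \cite{NW}.

The absolute Galois group of $\Q$ also contributes to the cokernel.
This was predicted by Oda and established by Nakamura \cite{nakamura}, Matsumoto \cite{matsumoto}
and Takao \cite{takao}; see Hain \cite{hain} for the formulation used here.
The first of these {\it Galois obstructions} is an element $\sigma_3(g)\in\fh(6)^{\Sp}$,
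defined up to a nonzero scalar and modulo $\fm$.
Morita, Sakasai and Suzuki \cite{mss} recently expressed it in the basis of $\fh(6)^{\Sp}$
constructed in their earlier paper \cite{mss4}.
To do so they determined two isotypical components of $\fh(7)$ and $\fm(7)$,
found seven linear forms which decide whether an element normalizes $\fm$,
evaluated them by computer in five genera, and interpolated.

Our aim is to replace that argument by one short calculation.
We keep the degree $6$ data of \cite{mss4}, which provide the coordinates in which the formula is stated.
We use no result of \cite{mss}, no decomposition of $\fh(7)$ or $\fm(7)$,
and not the theorem of \cite{mss4} on the dimension of the normalizer.

Several ingredients have a history.
Constraining Galois and mapping class actions by means of an additional moving point
goes back to Ihara-Kaneko \cite{ik} and Nakamura-Takao-Ueno \cite{ntu}.
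The calculus of cyclic words is due to Kontsevich \cite{kontsevich}.
Derivations containing two copies of $\omega$, and the two ways of comparing invariant tensors
in different genera which we play against each other, appear in \cite{mss4}.
Treating the dimension as a parameter which may be negative is a classical device in
invariant theory; see for instance Hanlon-Wales \cite{hw}.
The contribution of this paper is the identity of Proposition \ref{prop:key}
and its use at $h=-1$.

\section{Statement of the main results}\label{sec:results}

Let $I\subset\cL$ be the ideal generated by $\omega$, and let
$\fj=\{D\in\fh\mid D(H)\subset I\}$.
We begin with the published facts on which the proof depends.

\medskip
\noindent
(F1) The Johnson image $\fm$ is a graded Lie subalgebra and an $\Sp$-submodule of $\fh$.
It satisfies $\fm(1)=\fh(1)$ \cite{j}, $ES_6(\fm(6))=0$ \cite{es}, and
$\fm(k)\cap\fj=0$ for $k\ge 3$ \cite[Proposition 3.5]{mss4}.

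\medskip
\noindent
(F2) The element $\sigma_3(g)\in\fh(6)^{\Sp}$ does not belong to $\fm$, and
$[\sigma_3(g),\fm]\subset\fm$ \cite{nakamura,matsumoto,hain}.

\medskip
\noindent
(F3) \cite[Sections 2 and 7]{mss4}
There are tensors $v_1,\ldots,v_5$, given by linear combinations of chord diagrams independent of $g$,
which form a basis of $\fh(6)^{\Sp}$ for $g\ge 3$.
For $g=2$ the last one vanishes and the other four form a basis.
They are eigenvectors of the intersection matrix of chord diagrams. That is,
each multi-contraction $H^{\otimes 8}\to\Q$ takes on $v_i$ a constant multiple of $\mu_i(g)$, where
\begin{align*}
\mu_1(g)&=2g(2g+1)(2g+2)(2g+3),\\
\mu_2(g)=\mu_3(g)&=(2g-2)2g(2g+1)(2g+2),\\
\mu_4(g)&=(2g-2)(2g-1)2g(2g+1),\\
\mu_5(g)&=(2g-4)(2g-2)2g(2g+1).
\end{align*}
We put $\bar v_i=v_i/\mu_i(g)$ whenever $\mu_i(g)\ne 0$.

\medskip
\noindent
(F4) \cite[Section 7]{mss4}
For $g\ge 3$, a basis of $\fm(6)^{\Sp}$ is given by
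\[\tau_1=3\bar v_1-\bar v_2+8\bar v_3+5\bar v_5,\qquad
\tau_2=6\bar v_1+3\bar v_2+36\bar v_3+25\bar v_4-25\bar v_5.\]
For $g\ge 2$, a basis of $\fj(6)^{\Sp}$ is given by
\[j_1=v_2-5v_3-4v_4+2v_5,\qquad j_2=3v_1+3v_2+3v_3-v_4-2v_5,\]
and $\fh(6)^{\Sp}=(\Ker ES_6)^{\Sp}\oplus\fj(6)^{\Sp}$.

\medskip
The main theorem of \cite{mss} reads as follows.

\begin{thm}[Morita-Sakasai-Suzuki]\label{th:main}
Let $g\ge 2$, and put
\[\varepsilon=2\bar v_1+8\bar v_3+3\bar v_4,\qquad
j=2j_1-3j_2=-9v_1-7v_2-19v_3-5v_4+10v_5.\]
Then $\varepsilon\in\Ker ES_6$, $j\in\fj(6)^{\Sp}$, and the first Galois obstruction is represented by
\[\sigma_3(g)=180(g-1)g\,\varepsilon-j.\]
In this decomposition, $j$ is unique up to a nonzero scalar, and $\varepsilon$ is unique
up to a nonzero scalar and modulo $\fm(6)^{\Sp}$.
\end{thm}

The same argument gives the second theorem of \cite{mss}.
Let $ES_6^1$ and $ES_6^2$ be the composites of $ES_6$ with the multi-contractions
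$(12)(34)(56)$ and $(12)(35)(46)$, and let $|w|$ denote the cyclic word defined by a tensor $w$.

\begin{thm}\label{th:es}
For $g\ge 2$, the trace $ES_6(\sigma_3(g))$ is a nonzero multiple of $|\omega^3|$. In particular,
\[ES_6^1(\sigma_3(g))/ES_6^2(\sigma_3(g))=2g-1.\]
\end{thm}

The proof is organized as follows.
In \S\ref{sec:words} we place the genus $h$ version of $j$ in genus $g$ and average it over $\Sp$.
The result is a polynomial in $h$, whose value at $h=-1$ is $360\,\varepsilon$ modulo $\fm$.
In \S\ref{sec:j} we show that $j$ is a multiple of $\sum_i|x_i\ad_\omega^3y_i|$.
In \S\ref{sec:push} we define a linear map $\Theta$ which kills $\fm(6)$ and $\sigma_3(g)$,
and we compute it on the genus $h$ version of this derivation.
The answer has two terms. One is divisible by $h+1$, and the average of the other is
proportional to $\binom h2$.
Comparing $h=-1$ with $h=g$ in \S\ref{sec:firstGal} produces the coefficient
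$360\binom g2=180(g-1)g$.

\section{Cyclic words and change of genus}\label{sec:words}

We write tensor products by juxtaposition and identify a cyclic word with the sum of its rotations.
The cyclic word $|u_0\cdots u_{k+1}|$, with $u_i\in H$, acts on the tensor algebra as the derivation
\[y\longmapsto\sum_i(y\cdot u_i)\,u_{i+1}\cdots u_{k+1}u_0\cdots u_{i-1}\qquad(y\in H).\]
The opposite sign convention would not affect the theorems.
The Lie algebra $\fh$ is spanned by the words $|uv|$ of length at least $3$ with $u,v\in\cL$, and
\begin{gather}
|u[v,w]|=|[u,v]w|,\qquad [D,|w|]=|Dw|\quad(D\in\fh),\label{eq:inv}\\
ES_6|u_0\cdots u_7|=\sum_{i\in\Z/8\Z}(u_i\cdot u_{i+1})\,|u_{i+2}\cdots u_{i-1}|.\notag
\end{gather}

Fix $1\le h\le g$. Let $H_h\subset H$ be spanned by the $x_i,y_i$ with $i\le h$, and put
$\eta=\sum_{i\le h}[x_i,y_i]$. Thus $\eta=\omega$ when $h=g$.
We use the summation convention
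\[f(a,\bar a)=\sum_{i\le h}\bigl(f(x_i,y_i)-f(y_i,x_i)\bigr)\]
for bilinear $f$, and likewise for $b,\bar b$.
Exchanging $a$ and $\bar a$ changes the sign, and for $x\in H_h$ we have
\[a\bar a=\eta,\qquad a\cdot\bar a=2h,\qquad (x\cdot a)\bar a=(\bar a\cdot x)a=-x.\]
It follows that, when $|\eta v|$ is evaluated on $x\in H_h$, the two letters of $\eta$ together
contribute $[v,x]$. We shall also need the identities
\begin{gather}
[[t,a],\bar a]=[t,\eta],\qquad
[a,\ad_t^2\bar a]+[[t,a],[t,\bar a]]=\ad_t^2\eta,\label{eq:leibniz}\\
|a[p,[q,\bar a]]|=-|\eta[p,q]|\label{eq:loop}
\end{gather}
for $t,p,q\in\cL$.
The first two come from applying $\ad_t$ and $\ad_t^2$ to $[a,\bar a]=2\eta$.
For the third, expand the brackets and note that $|ap\bar aq|+|aq\bar ap|=0$.

A {\it chord formula} of length $2k$ is a formal linear combination $C$, over $\Q$, of chord diagrams
with $k$ chords. Placing $\eta$ on each chord gives a tensor $C_h\in H_h^{\otimes 2k}$.
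By classical invariant theory, the tensors of the chord diagrams for $h=g$ span
$(H^{\otimes 2k})^{\Sp}$, and they are linearly independent if $g\ge k$
(see \cite[Section 2]{mss4}).
Let $\av$ denote the equivariant projection of an $\Sp$-module onto its invariant part.
It commutes with all equivariant linear maps.

\begin{lem}\label{lem:genus}
$\mathrm{(i)}$ A linear relation among chord formulas, with coefficients in $\Q(g)$,
which holds for all large $g$ holds for every $g$ at which the coefficients are defined.

\noindent
$\mathrm{(ii)}$ Fix $g$. If $C$ has length $2k$, then $\av(C_h)$ is a polynomial in $h$
of degree at most $k$ for $1\le h\le g$.

\noindent
$\mathrm{(iii)}$ If $g\ge 3$, then $\av((v_i)_h)=\mu_i(h)\,\bar v_i$.
\end{lem}

\begin{proof}
Part (i) follows from the linear independence for large $g$.
An invariant tensor is recovered linearly from its multi-contractions, and $\av$ does not change them.
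The multi-contractions of $C_h$ are polynomials in $h$ of degree at most $k$, which gives (ii).
By (F3), the two sides of (iii) have the same multi-contractions.
\end{proof}

For $g\ge 3$, the average of the genus $h$ version of $j$ is therefore the quartic polynomial
\[j(h)=-9\mu_1(h)\bar v_1-7\mu_2(h)\bar v_2-19\mu_3(h)\bar v_3-5\mu_4(h)\bar v_4+10\mu_5(h)\bar v_5.\]
At $h=-1$ the numbers $\mu_1,\ldots,\mu_5$ are $0,0,0,24,48$. Hence
\begin{equation}\label{eq:minus}
j(-1)=-120\,\bar v_4+480\,\bar v_5=360\,\varepsilon-144\,\tau_1-48\,\tau_2.
\end{equation}

\section{A closed formula for the element $j$}\label{sec:j}

Define
\[J_h=|a\ad_\eta^3\bar a|\in\fh(6),\qquad U=[a,\ad_\eta^2\bar a]\in\cL(6),\]
and write $J$ for the invariant element $J_g$.

\begin{lem}\label{lem:J}
$\mathrm{(i)}$ The derivation $J_h$ kills the orthogonal complement of $H_h$, and
\[J_h(x)=-2\ad_\eta^3x+3[x,U]\qquad(x\in H_h).\]
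In particular, $J\in\fj(6)^{\Sp}$.

\noindent
$\mathrm{(ii)}$ $ES_6(J_h)=-4(h+1)\,|\eta^3|$.
\end{lem}

\begin{proof}
(i) All letters of $J_h$ lie in $H_h$, which gives the first assertion.
On $x\in H_h$, each of the letters $a,\bar a$ contributes $-\ad_\eta^3x$.
Use \eqref{eq:inv} to bring one of the three factors $\eta$ to the front.
For the outer two we get $-|\eta U|$.
For the middle one we get $|\eta[[\eta,a],[\eta,\bar a]]|$, and
$[[\eta,a],[\eta,\bar a]]=-U$ by \eqref{eq:leibniz}.
So each of the three contributes $[x,U]$.

(ii) Expanding the brackets gives $J_h=6|\eta^2a\eta\bar a|-2|\eta^4|$.
Contracting the two letters of a factor $\eta$ deletes it, with coefficient $2h$.
Contracting across the junction of a factor $\eta$ with a neighbour deletes one $\eta$,
with coefficient $-1$.
A half rotation shows that $|\eta a\eta\bar a|=0$, so in the first word only the deletion of the
factor between $a$ and $\bar a$ matters. Therefore
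\[ES_6(J_h)=\bigl(6(2h-2)-2\cdot4(2h-1)\bigr)|\eta^3|=-4(h+1)|\eta^3|.\qedhere\]
\end{proof}

\begin{prop}\label{prop:Jj}
There is a constant $\kappa\ne 0$ such that $J=\kappa j$ as chord formulas.
\end{prop}

\begin{proof}
By Lemma \ref{lem:J} and (F4), we have $J=\kappa j+\kappa'j_1$ in genus $4$ for some
$\kappa,\kappa'\in\Q$. Chord diagrams of length $8$ are independent in this genus,
so the relation holds in every genus.

Let $E(u_1\cdots u_6)$ be the permanent of the matrix $(u_p\cdot u_q)$, where
$p\in\{1,2,4\}$ and $q\in\{3,5,6\}$.
The value of $E$ on a chord diagram is $0$ if some chord has both ends in one of these triples.
Otherwise it is $\pm 2g(2g+1)(2g+2)$.
For the tensor
\begin{equation}\label{eq:rot}
|\omega^3|=3(\omega^3+\bar a\,\omega^2a)\qquad(h=g),
\end{equation}
the first term is of the first kind and the second is of the second kind.
Put $F=E\circ ES_6$. By Lemma \ref{lem:J}(ii), $F(J)$ is a nonzero constant multiple of
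$g(2g+1)(g+1)^2$.

By (F3), $F(v_i)=f_i\mu_i(g)$ for some constants $f_i$.
Since $ES_6(v_i)$ is a combination of chord diagrams with coefficients in $\Q[g]$,
the polynomial $F(v_i)$ is divisible by $g+1$. Hence $f_4=f_5=0$.
The equations $F(\tau_1)=F(\tau_2)=0$ now give $(f_1,f_2,f_3)=(4f,4f,-f)$ for some $f$, so that
\begin{align*}
F(j)&=-9f(4\mu_1+\mu_2)=-360f\,g(2g+1)(g+1)^2,\\
F(j_1)&=9f\mu_2=72f\,g(2g+1)(g+1)(g-1).
\end{align*}
Comparison with $F(J)$ shows that $f\ne0$, $\kappa'=0$ and $\kappa\ne0$.
\end{proof}

\section{The point-pushing obstruction}\label{sec:push}

Let $P\colon\cL\to\fh$ be the Lie algebra homomorphism with $P(x)=|\omega x|$ for $x\in H$.
It is the graded form of pushing the boundary around the surface. As a derivation,
\[P(x)=\ad_x+\delta_x,\qquad\text{where}\quad\delta_x(y)=(y\cdot x)\,\omega\quad(y\in H).\]

\begin{definition}
The equivariant map $\Theta\colon\fh(6)\to\Hom(H,\fh(7))$ is given by
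\[\Theta(D)(x)=[D,P(x)]-P(Dx)=|\omega\,Dx|-P(Dx).\]
\end{definition}

\begin{prop}\label{prop:vanish}
The map $\Theta$ vanishes on $\fm(6)$ and on $\sigma_3(g)$.
\end{prop}

\begin{proof}
Let $D$ be one of these elements. As $P(H)\subset\fh(1)=\fm(1)$, both $[D,P(x)]$ and $P(Dx)$
lie in $\fm(7)$.
For $u\in\cL$, the derivation of $\cL/I$ induced by $P(u)$ is $\ad_u$.
So both terms induce $\ad_{Dx}$, and their difference lies in $\fm(7)\cap\fj=0$.
\end{proof}

By \eqref{eq:inv}, the formula
\[\xi(u\wedge v\wedge w)=\bigl|[\omega,u]\,[[\omega,v],[\omega,w]]\bigr|\]
defines an equivariant map $\xi\colon\wedge^3H\to\fh(7)$.
We write $x\wedge\eta$ for $\sum_{i\le h}x\wedge x_i\wedge y_i$.
The next proposition is the main calculation of the paper.

\begin{prop}\label{prop:key}
For $x\in H_h$ we have
\[\Theta(J_h)(x)=-6\,\xi(x\wedge\eta)-12(h+1)\,\bigl|[\omega,x]\,[\omega-\eta,[\eta,\omega]]\bigr|.\]
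\end{prop}

\begin{proof}
Use the abbreviations
\[r=[\omega,x],\qquad s=\omega-\eta,\qquad c=[\eta,\omega],\qquad G=|r[s,c]|.\]
By Lemma \ref{lem:J}(i), it suffices to prove
\begin{align}
P(\ad_\eta^kx)&=|\omega\ad_\eta^kx|\qquad(k\ge0),\label{eq:P1}\\
P([x,U])&=|\omega[x,U]|+2\,\xi(x\wedge\eta)+4(h+1)G.\label{eq:P2}
\end{align}

{\it Step 1: proof of \eqref{eq:P1}.} We have
\begin{equation}\label{eq:Peta}
P(\eta)=\tfrac12[P(a),P(\bar a)]=\tfrac12|\omega\,P(a)(\bar a)|=|\omega\eta|-h|\omega^2|.
\end{equation}
This derivation agrees with $\ad_\eta+(1-2h)\ad_\omega$ on $H_h$, and hence on the subalgebra
generated by $H_h$. If $u$ lies in that subalgebra and $P(u)=|\omega u|$, then
\[P([\eta,u])=|\omega\,P(\eta)(u)|=|\omega[\eta,u]|,\]
because $|\omega[\omega,u]|=0$. Now \eqref{eq:P1} follows by induction.

{\it Step 2: computation of $P(U)$.}
Put $\langle p,q,t\rangle=|a[p,[q,[t,\bar a]]]|$. By \eqref{eq:inv},
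\begin{equation}\label{eq:angle}
\langle p,q,t\rangle=\langle t,q,p\rangle,\qquad
\langle p,t,t\rangle=-|p[a,\ad_t^2\bar a]|.
\end{equation}
For $y\in H_h$ we have $\delta_y\eta=\delta_y\omega=[\omega,y]$.
Together with \eqref{eq:leibniz} and $\delta_a\bar a=-2h\omega$, this gives
\[P(a)(\ad_\eta^2\bar a)=U+[[\omega,a],[\eta,\bar a]]-(2h+1)[\eta,c].\]
By \eqref{eq:P1}, $P(U)=|\omega\,P(a)(\ad_\eta^2\bar a)|$. The three terms give
\[P(U)=-\langle\omega,\eta,\eta\rangle+\langle\omega,\omega,\eta\rangle+(2h+1)|c^2|
=\langle\omega,s,\eta\rangle+(2h+1)|c^2|.\]

{\it Step 3: proof of \eqref{eq:P2}.}
Inner derivations act trivially on cyclic words, so $P([x,U])=\delta_xP(U)$.
We have $\delta_xs=0$ and $\delta_xc=[r,s]$, whence $\delta_x|c^2|=2G$.
In $\langle\omega,s,\eta\rangle$, applying $\delta_x$ to the letter $a$ gives $0$,
and applying it to $\bar a$ gives $-|x[\omega,[s,c]]|=G$.
Applying it to $\omega$ and to $\eta$ gives
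$\langle r,s,\omega\rangle+\langle r,s,\eta\rangle$ by \eqref{eq:angle}. Therefore
\begin{align*}
P([x,U])&=\langle r,\omega-\eta,\omega+\eta\rangle+(4h+3)G\\
&=\langle r,\omega,\omega\rangle-\langle r,\eta,\eta\rangle-|a[r,[c,\bar a]]|+(4h+3)G.
\end{align*}
By \eqref{eq:angle} and \eqref{eq:loop}, the first three terms are
\begin{align*}
\langle r,\omega,\omega\rangle&=-|r[a,\ad_\omega^2\bar a]|,\\
-\langle r,\eta,\eta\rangle&=|rU|=|\omega[x,U]|,\\
-|a[r,[c,\bar a]]|&=-|r[\eta,c]|=G+|r\ad_\omega^2\eta|.
\end{align*}
Finally, \eqref{eq:leibniz} gives
\[|r\ad_\omega^2\eta|-|r[a,\ad_\omega^2\bar a]|=|r[[\omega,a],[\omega,\bar a]]|=2\,\xi(x\wedge\eta).\]
This proves \eqref{eq:P2}.
\end{proof}

We also need a lower bound for the rank of $\Theta$.

\begin{lem}\label{lem:rank}
For $g\ge 2$, the restriction of $\Theta$ to $\fh(6)^{\Sp}$ has rank at least $2$.
\end{lem}

\begin{proof}
Take $h=g$. Proposition \ref{prop:key} gives $\Theta(J)(x_1)=-6\,\xi(x_1\wedge\omega)$.
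Set all basis vectors other than $x_1,x_2,y_2$ equal to zero, and put $t=[x_2,y_2]$.
Then $\xi(x_1\wedge\omega)$ becomes $-|x_1[t,[[t,x_2],[t,y_2]]]|$.
This is nonzero, because $x_1$ occurs only once and linearly independent elements of a free Lie algebra
do not commute. So $\Theta(J)(x_1)\ne0$.

Next put $w=ab\bar a\bar b$ and $J'=|\omega\ad_w\omega|$, where $\ad$ is extended multiplicatively
to words. Then $J'(H)\subset I$, since $J'$ contains two factors $\omega$.
By \eqref{eq:Peta}, $P(\omega)=(1-g)|\omega^2|$ is central in $\fh$, so $P$ kills $I$ in degrees
at least $3$. Hence
\[\Theta(J')(x_1)=-[P(x_1),J']=-|\omega\ad_{[x_1,w]}\omega|
+(\text{words with three factors }\omega).\]
Consider the coefficient of the cyclic word
\[W=|x_2y_2x_2y_2\;x_1x_2y_1y_2x_1|.\]
Dual letters are adjacent in $W$ only among its first four letters.
So $W$ does not occur in a word with three factors $\omega$, and it occurs in a word with two
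only if they are adjacent.
As $w$ is unchanged by reversal, the terms of $|\omega\ad_{[x_1,w]}\omega|$ with adjacent factors
$\omega$ add up to $2|\omega^2[x_1,w]|$.
The coefficient of $x_1x_2y_1y_2x_1$ is $-1$ in $x_1w$ and $+1$ in $wx_1$.
Thus $W$ has coefficient $4$ in $\Theta(J')(x_1)$, whereas it has coefficient $0$ in $\Theta(J)(x_1)$.
It follows that $\Theta(J)$ and $\Theta(J')$ are linearly independent.
\end{proof}

\section{Determination of the first Galois obstruction}\label{sec:firstGal}

We now evaluate Lemma \ref{lem:J}(ii) and Proposition \ref{prop:key} at $h=-1$.

\begin{prop}\label{prop:eps}
For every $g\ge2$,
\[ES_6(\varepsilon)=0\qquad\text{and}\qquad 180(g-1)g\,\Theta(\varepsilon)=\Theta(j).\]
\end{prop}

\begin{proof}
Assume first that $g\ge5$.
Let $\pi_h(x)=-(x\cdot a)\bar a$ be the orthogonal projection onto $H_h$, and put
\[A_h(x)=\pi_h(x)\wedge\eta,\qquad
G_h(x)=\bigl|[\omega,\pi_h(x)]\,[\omega-\eta,[\eta,\omega]]\bigr|.\]
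Since $J_h$ kills the complement of $H_h$, Proposition \ref{prop:key} says that
\[\Theta(J_h)=-6\,\xi\circ A_h-12(h+1)G_h.\]

The space $\Hom(H,\wedge^3H)^{\Sp}$ is spanned by $A_g$.
The composite of $A_h$ with the contraction $\wedge^3H\to H$ is $(h-1)\pi_h$, which has trace $2h(h-1)$.
Hence
\[\av(A_h)=\frac{h(h-1)}{g(g-1)}A_g.\]
The element $G_h$ is a sum of images of $\eta^{\otimes2}$ and $\eta^{\otimes3}$ under equivariant maps
which do not depend on $h$.
By Lemma \ref{lem:genus}(ii), both $\av(G_h)$ and $\av|\eta^3|$ are polynomials in $h$ of degree at most $3$.
By Proposition \ref{prop:Jj}, $\av(J_h)=\kappa\,j(h)$. Averaging therefore gives
\begin{align*}
\kappa\,ES_6(j(h))&=-4(h+1)\av|\eta^3|,\\
\kappa\,\Theta(j(h))&=-6\,\frac{h(h-1)}{g(g-1)}\,\xi\circ A_g-12(h+1)\av(G_h).
\end{align*}
These are equalities between polynomials of degree at most $4$, valid for $h=1,\ldots,5$.
So they hold at $h=-1$ as well.
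Both $ES_6$ and $\Theta$ kill $\tau_1$ and $\tau_2$, and \eqref{eq:minus} yields
\[ES_6(\varepsilon)=0,\qquad 360\,\kappa\,\Theta(\varepsilon)=-\frac{12}{g(g-1)}\,\xi\circ A_g.\]
On the other hand $G_g=0$, so $\kappa\,\Theta(j)=\Theta(J)=-6\,\xi\circ A_g$.
This proves the proposition for $g\ge5$.

To reach $g=2,3,4$, recall Dynkin's formula for Lie elements. It shows that $P$ on $\cL(7)$ is
the restriction of the linear map
\[u_1\cdots u_7\longmapsto\tfrac17\,\delta_{u_1}\cdots\delta_{u_6}|\omega u_7|.\]
Thus $\Theta$, like $ES_6$, is built from permutations, contractions and insertions of $\omega$
in a way which does not depend on $g$.
It follows that $\Theta(v_i)$ and $ES_6(v_i)$ are combinations of chord diagrams with coefficients in $\Q[g]$.
The denominators $\mu_1,\mu_3,\mu_4$ of $\varepsilon$ do not vanish for $g\ge2$,
so Lemma \ref{lem:genus}(i) applies.
\end{proof}

In genus $2$ we need the following substitute for the first part of (F4).

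\begin{lem}\label{lem:two}
If $g=2$, then $\fm(6)^{\Sp}\ne0$.
\end{lem}

\begin{proof}
The Lie algebra $\bar\cL=\cL/I$ is the semidirect product of $\Q x_1$ with the free Lie algebra on
$y_1$, $\ad_{x_1}^kx_2$ and $\ad_{x_1}^ky_2$ $(k\ge0)$, where $[x_1,y_1]=-[x_2,y_2]$.
By the Shirshov-Witt theorem \cite[Chapter 2]{reutenauer}, its subalgebra $\bar\cL(\ge2)$ is free.
This subalgebra has no brackets in degree $3$, so $\wedge^2\bar\cL(3)\to\bar\cL(6)$ is injective.
The module $\bar\cL(3)$ is the irreducible representation $[21]$, which has an invariant alternating form.
Hence there is $u\in\cL(6)^{\Sp}$ with nonzero image in $\bar\cL$.
This image is not central in the free Lie algebra $\bar\cL(\ge2)$.
Since $P(u)$ induces $\ad_u$, it is a nonzero element of $\fm(6)^{\Sp}$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th:main}$]
Let $K$ be the kernel of $\Theta$ on $\fh(6)^{\Sp}$.
By (F3) and Lemma \ref{lem:rank}, $\dim K\le3$ for $g\ge3$, and $\dim K\le2$ for $g=2$.
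By (F2) and Proposition \ref{prop:vanish}, $K$ contains $\fm(6)^{\Sp}\oplus\Q\sigma_3(g)$.
So (F4) and Lemma \ref{lem:two} force
\[K=\fm(6)^{\Sp}\oplus\Q\sigma_3(g).\]
Proposition \ref{prop:eps} shows that $\varepsilon\in\Ker ES_6$ and that
$180(g-1)g\,\varepsilon-j\in K$. By Lemma \ref{lem:J}(ii) and Proposition \ref{prop:Jj},
\begin{equation}\label{eq:trace}
ES_6\bigl(180(g-1)g\,\varepsilon-j\bigr)=4\kappa^{-1}(g+1)\,|\omega^3|\ne0,
\end{equation}
so this element is not in $\fm$.
It is therefore a nonzero multiple of $\sigma_3(g)$ modulo $\fm(6)^{\Sp}$.
The uniqueness statement follows from the direct sum decomposition in (F4),
because $\fm(6)^{\Sp}$ lies in the first summand.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th:es}$]
The first assertion is \eqref{eq:trace}.
Put $n=2g$. On the tensor \eqref{eq:rot}, the multi-contractions $(12)(34)(56)$ and $(12)(35)(46)$
take the values $3(n^3-n)$ and $3(n^2+n)$. Their ratio is $n-1$.
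\end{proof}

\section{Questions}

The definition of $\Theta$ makes sense on $\fh(k)$ for every $k\ge2$, and the proof of
Proposition \ref{prop:vanish} shows that it kills every element which normalizes $\fm$.
We have seen that the converse holds on $\fh(6)^{\Sp}$.

\begin{question}
Does every element of $\fh(k)^{\Sp}$ killed by $\Theta$ normalize $\fm$?
\end{question}

By \eqref{eq:minus}, the two terms of $\sigma_3(g)$ come from a single chord formula,
taken in genus $g$ and in genus $-1$.

\begin{question}
Can the higher Galois obstructions also be recovered from elements of $\fj^{\Sp}$
by evaluation at negative genera?
\end{question}

\end{document}
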